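\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\be}{\mathbf e}
\newcommand{\pa}{\partial}

\begin{document}

\title[Virasoro action for the constrained CKP hierarchy]{On the Virasoro action for the matrix constrained CKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} The constrained CKP hierarchy of odd order with $N$ eigenfunctions comes from a splitting of a twisted loop algebra. Li, Tian and Wu wrote its Virasoro vector fields on $\ln\tau_f$ as differential operators in the case $N=0$. We treat all $N$. We add one family of commuting flows for each eigenfunction, show that every formal solution extends to the added times, and give a closed formula for the Virasoro vector fields. If $s$ of the added families are kept, the vector fields of positive degree are partial differential operators exactly when $s\ge N-1$. For $s<N-1$ they are not determined by the tau function, and no other Virasoro symmetry of positive degree is a differential polynomial in $\ln\tau_f$. For $N=0$ our formula supplies a nonlinear term missing from the earlier one.

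\section{\sc\bf Introduction}

Many soliton equations are reductions of the KP hierarchy and can be written in terms of pseudo-differential operators \cite{Di}. Let $\pa=\pa/\pa x$, $L=\pa+\sum_{i\ge1}u_i\pa^{-i}$ and $B_j=(L^j)_{\ge0}$. The CKP hierarchy \cite{DJKM} is
\begin{equation}\label{ckp}
L^*=-L,\qquad \pa_jL=[B_j,L],\qquad j=1,3,5,\dots,
\end{equation}
where $\pa_j=\pa/\pa t_j$ and $t_1=x$. Fix $k=2n+1\ge1$ and $N\ge0$. The constrained CKP hierarchy \cite{Lo} consists of \eqref{ckp} and
\begin{equation}\label{con}
(L^k)_{<0}=\sum_{\alpha=1}^N\phi_\alpha\pa^{-1}\phi_\alpha,\qquad \pa_j\phi_\alpha=B_j(\phi_\alpha).
\end{equation}
For $N=2m$, a linear change of the $\phi_\alpha$ turns the sum into $\sum_{i=1}^m(q_i\pa^{-1}r_i+r_i\pa^{-1}q_i)$. Bilinear equations and determinant solutions for this case were recently given in \cite{CCW}.

Virasoro symmetries of the constrained KP hierarchy were constructed in \cite{ANP}, and those of the constrained CKP hierarchy with $k=1$ in \cite{THCC}. They involve nonlocal expressions in the eigenfunctions. Chang and Wu \cite{CW} computed the action of the additional symmetries on the tau function of the unconstrained CKP hierarchy, and found nonlinear correction terms. Wu \cite{Wu} treated the Drinfeld--Sokolov hierarchies attached to the zeroth vertex.

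Terng and Uhlenbeck \cite{TU1} attached a tau function $\tau_f$ and Virasoro vector fields $\delta_\ell$ to a splitting of a loop group. For the $n\times n$ KdV hierarchy they proved that the $\delta_\ell$ act on $\ln\tau_f$ by partial differential operators \cite{TU2}. Li, Tian and Wu \cite{LTW} obtained \eqref{ckp}--\eqref{con} with $N=2m$ from a splitting, and called the result the matrix constrained CKP hierarchy. Their formula for $\delta_\ell\ln\tau_f$ concerns only $m=0$, which is the $\hat A^{(2)}_{2n}$-KdV hierarchy.

In this paper we determine what happens for every $k$ and $N$.
\begin{itemize}
\item[(1)] Every formal solution of \eqref{ckp}--\eqref{con} comes from the splitting, and so extends to $N$ added families of times (Theorem \ref{onto}).
\item[(2)] On the completed tau function, each $\delta_\ell$ acts by an explicit partial differential operator (Theorem \ref{vir}).
\item[(3)] Such an operator exists in the original times and $s$ added families if and only if $s\ge N-1$. For smaller $s$, no change of the Virasoro action can produce one (Theorem \ref{main}).
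\end{itemize}
In particular, for $m\ge1$ there is no formula of the kind given in \cite{LTW} in the original times, and exactly $2m-1$ of the added families are needed. For $m=0$ and $n\ge1$, the formula of \cite{LTW} needs a correction (Remark \ref{corr}).

Several tools are taken from earlier work. We use the Grassmannian of Sato and Segal--Wilson \cite{SW} and its description of constrained hierarchies \cite{HL}. Enlarging a constrained KP hierarchy by commuting loop algebra symmetries is an idea found in \cite{AGNP}, and tau functions of the multi-component CKP hierarchy are studied in \cite{Za}. The proof of nonexistence is in the spirit of the symbolic method \cite{SaW}.

Section 2 sets up the splitting and proves (1). Section 3 collects identities for tau functions and constructs solitons. Sections 4 and 5 prove (2) and (3). Section 6 contains conclusions.

\section{\sc\bf Splitting Theory for the Completed Hierarchy}

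In this section we enlarge the vacuum sequence and compare the resulting flows with \eqref{ckp}--\eqref{con}.

Put $k_0=k$ and $k_1=\dots=k_N=1$. Consider the matrices of size $N+k$
\begin{gather*}
C=\diag\Big(I_N,\sum_{i=1}^k(-1)^{i-1}e_{i,k+1-i}\Big),\qquad
J_0=\diag\Big(0_N,\lambda e_{1,k}+\sum_{i=1}^{k-1}e_{i+1,i}\Big),\\
J_\alpha=\lambda e_{\alpha,\alpha}\quad(1\le\alpha\le N).
\end{gather*}
The $J_\alpha$ commute and satisfy $J_\alpha(-\lambda)^tC+CJ_\alpha(\lambda)=0$. Let $G_-$ be the group of formal series $f=I+O(\lambda^{-1})$ with
\begin{equation}\label{twist}
f(-\lambda)^tCf(\lambda)=C
\end{equation}
and $\det f=1$. For $N=2m$, a constant change of basis in the first block identifies $G_-$ and $J_0$ with the negative group and the vacuum of \cite{LTW}.

Let $V(t)=\exp\big(\sum_{\alpha=0}^N\sum_{j\text{ odd}}t_{\alpha,j}J_\alpha^j\big)$ and $\pa_{\alpha,j}=\pa/\pa t_{\alpha,j}$. We call $t_j=t_{0,j}$ the \emph{original times} and the others the \emph{added times}. All functions are formal power series in the times. We give $t_{\alpha,j}$ weight $j$ and check identities modulo terms of large weight, so that $V$ becomes a polynomial in $\lambda$.

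For $f\in G_-$, factor
\[
V(t)f^{-1}=M(t)^{-1}E(t),
\]
where $M=I+O(\lambda^{-1})$ and $E^{\pm1}$ contain no negative powers of $\lambda$. As in \cite{TU1,LTW}, the function $F=\ln\tau_f$ is characterized by
\begin{equation}\label{tau}
F(0)=0,\qquad \pa_{\alpha,j}F=\res_\lambda\tr(M^{-1}M_\lambda J_\alpha^j).
\end{equation}
Subscripts on $F$ denote derivatives in the original times. Uniqueness of the scalar factorization gives $\det M=1$. Since $\sum_\alpha J_\alpha^{k_\alpha j}=\lambda^jI$, it follows that
\begin{equation}\label{trace}
F_{kj}+\sum_{\alpha=1}^N\pa_{\alpha,j}F=0\qquad(j\text{ odd}).
\end{equation}

Let $\cH=\C((\lambda^{-1}))^{N+k}=\cH_+\oplus\cH_-$, where $\cH_+$ is the space of polynomials and $\cH_-$ consists of the series in negative powers. Let $\pi_+$ be the projection onto $\cH_+$. Put $\be_0=e_{N+1}$, $\be_\alpha=e_\alpha$ for $\alpha\ge1$, and $z_\alpha=-J_\alpha$. Then
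\[
\cH=\bigoplus_{\alpha=0}^N\cH_\alpha,\qquad \cH_\alpha=\C((z^{-1}))\be_\alpha,
\]
where $z$ acts on $\cH_\alpha$ as $z_\alpha$. In this description $\cH_+=\bigoplus\C[z]\be_\alpha$, the operator $\zeta=-\lambda$ acts on $\cH_\alpha$ as $z^{k_\alpha}$, and $V=e^{-\xi}$ with $\xi=\sum t_{\alpha,j}z_\alpha^j$. We write $\xi_0(z)=\sum t_jz^j$. The form
\[
\omega(h,h')=-\res_\lambda h(\lambda)^tCh'(-\lambda)=\res_z\sum_\alpha h_\alpha(z)h'_\alpha(-z)
\]
is skew-symmetric, and $\zeta$ is skew-adjoint with respect to it.

The map $f\mapsto W=f^{-1}\cH_+$ is a bijection from the series $I+O(\lambda^{-1})$ satisfying \eqref{twist} onto the $\zeta$-stable isotropic complements of $\cH_-$. Indeed, the columns of $f^{-1}$ are the elements $e_i+O(\lambda^{-1})$ of $W$, and isotropy says that $f^{-1}(\lambda)^tCf^{-1}(-\lambda)$ has no negative powers.

The space $W_t=e^{-\xi}W=M^{-1}\cH_+$ is the graph of a map $A_t:\cH_+\to\cH_-$. We write $A=A_0$. Since $1+A_t=M^{-1}\pi_+M$ on $\cH_+$,
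\[
(A_th)(\lambda)=\res_\mu\frac{M(\lambda)^{-1}M(\mu)-I}{\mu-\lambda}\,h(\mu).
\]
The kernel equals $M^{-1}M_\lambda$ on the diagonal, so \eqref{tau} reads
\begin{equation}\label{first}
\pa_{\alpha,j}F=-\tr(\pi_+z_\alpha^jA_t).
\end{equation}

Define
\[
\Psi_\alpha=e^{\xi}(1+A_t)\be_\alpha\in W,\qquad
A_t\be_\alpha=\sum_\beta\gamma_{\beta\alpha}z^{-1}\be_\beta+O(z^{-2}).
\]
Isotropy of $W_t$ gives $\gamma_{\alpha\beta}=\gamma_{\beta\alpha}$. Write the $\cH_0$-component of $\Psi_0$ as $\psi=\Phi e^{\xi_0}$, with $\Phi=1+\gamma_{00}\pa^{-1}+\cdots$. Set $L=\Phi\pa\Phi^{-1}$ and $\phi_\alpha=\gamma_{\alpha0}$ for $\alpha\ge1$. We shall use the standard identity \cite{Di}
\begin{equation}\label{resid}
\omega(Pe^{\xi_0},Qe^{\xi_0})=\res_\pa(PQ^*)
\end{equation}
for pseudo-differential operators $P,Q$.

\begin{proposition}\label{scalar}
The pair $(L,\phi)$ solves \eqref{ckp}--\eqref{con}, and
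\begin{gather}
\res_\pa L^j=F_{1j},\qquad \pa_{\alpha,1}F=-\gamma_{\alpha\alpha},\label{resF}\\
\pa_{\beta,1}\gamma_{\alpha\alpha'}=\gamma_{\alpha\beta}\gamma_{\beta\alpha'}\qquad(\beta\ne\alpha,\alpha').\label{gam}
\end{gather}
\end{proposition}

\begin{proof}
An element of $W\cap e^\xi\cH_-$ is zero. Applying this to the difference of the two sides, we obtain
\begin{gather*}
\pa_j\Psi_0=B_j\Psi_0,\qquad \pa_{\beta,1}\Psi_\alpha=\gamma_{\beta\alpha}\Psi_\beta\quad(\beta\neq\alpha),\\
\zeta\Psi_0=B_k\Psi_0+\sum_{\alpha\ge1}\phi_\alpha\Psi_\alpha .
\end{gather*}
The first equation gives $\pa_j\Phi=-(L^j)_{<0}\Phi$ and $\pa_j\phi_\alpha=B_j(\phi_\alpha)$. The second gives \eqref{gam}, and shows that the $\cH_0$-component of $\Psi_\alpha$ is $\pa^{-1}\phi_\alpha\Phi e^{\xi_0}$. The third then gives the formula for $(L^k)_{<0}$.

Only the $\cH_0$-components contribute to $\omega(\pa^i\Psi_0,\Psi_0)=0$. By \eqref{resid}, $\res_\pa(\pa^i\Phi\Phi^*)=0$ for all $i\ge0$. Hence $\Phi\Phi^*=1$ and $L^*=-L$. Finally, \eqref{first} gives $\pa_{\alpha,1}F=-\gamma_{\alpha\alpha}$, so $\res_\pa L^j=-\pa_j\gamma_{00}=F_{1j}$.
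\end{proof}

The next lemma reconstructs $W$ from scalar data. We put $\cH_{0,-}=\cH_0\cap\cH_-$.

\begin{lemma}\label{ext}
Let $W^0\subset\cH_0$ be an isotropic complement of $\cH_{0,-}$, and let $l:W^0\to\C^N$ be a linear map with
\begin{equation}\label{rank}
\omega(z^kh,h')=l(h)\cdot l(h')\qquad(h,h'\in W^0).
\end{equation}
If $N\ge1$, there is $f\in G_-$ such that $W$ contains, for each $h\in W^0$, an element $(h,\iota h)$ with $\iota h=l(h)z^{-1}+O(z^{-2})\in\bigoplus_{\alpha\ge1}\cH_\alpha$. If $N=0$, the same holds after $W^0$ is multiplied by a scalar series $1+O(\lambda^{-1})$.
\end{lemma}

\begin{proof}
The form $\omega$ identifies $\cH_{0,-}$ with the dual of $W^0$, and $(W^0)^\perp=W^0$. Choose $y_\alpha\in\cH_{0,-}$ with $\omega(y_\alpha,h)=l_\alpha(h)$. By \eqref{rank}, the formula
\[
Rh=z^kh-\sum_\alpha l_\alpha(h)y_\alpha
\]
defines an endomorphism of $W^0$. The matrix
\[
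S_{\alpha\beta}(z)=\delta_{\alpha\beta}-\sum_{i\ge0}\omega(z^{ki}y_\alpha,y_\beta)z^{-i-1}
\]
satisfies $S(z)^t=S(-z)$. Therefore $g(z)=S(-z)^{1/2}$ satisfies $g(z)^tg(-z)=S(z)$. Let $g_\alpha$ be the columns of $g$, and put
\[
w_\alpha=(y_\alpha,g_\alpha),\qquad \iota h=g(z)\sum_{i\ge0}l(R^ih)z^{-i-1}.
\]
Let $W$ be spanned by the $(h,\iota h)$ and the $\zeta^iw_\alpha$, $i\ge0$. It is a complement of $\cH_-$. It is $\zeta$-stable because
\[
\zeta(h,\iota h)=(Rh,\iota Rh)+\sum_\alpha l_\alpha(h)w_\alpha .
\]
The elements $(h,\iota h)$ are mutually orthogonal. Also $\omega(w_\alpha,(h,\iota h))=l_\alpha(h)-l_\alpha(h)=0$, and $\omega(\zeta^iw_\alpha,w_\beta)=0$ by the choice of $g$. Thus $w_\alpha\perp W$. Since $\zeta$ is skew-adjoint, $W$ is isotropic.

So $W=f^{-1}\cH_+$ with $f$ satisfying \eqref{twist}. The series $d=\det f$ satisfies $d(\lambda)d(-\lambda)=1$. Replace $f$ by $f\diag(d^{-1},1,\dots,1)$ if $N\ge1$, and by $d^{-1/k}f$ if $N=0$.
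\end{proof}

The scalar factor for $N=0$ does not change $L$. By \eqref{tau}, it adds a linear function to $F$.

\begin{thm}\label{onto}
Every formal power series solution of \eqref{ckp}--\eqref{con} is the restriction to the original times of the solution attached to some $f\in G_-$.
\end{thm}

\begin{proof}
The operator $L$ has a wave function $\psi=\Phi e^{\xi_0}$ with $\Phi\Phi^*=1$ and $\pa_j\psi=B_j\psi$ \cite{DJKM}. Let $W^0$ be spanned by the $\pa^i\psi|_{t=0}$, and define $l(\pa^i\psi|_{t=0})=\pa^i\phi(0)$. By \eqref{resid}, $W^0$ is isotropic, and
\begin{equation}\label{bij}
\omega(z^k\pa^i\psi,\pa^j\psi)=\res_\pa\big(\pa^iL^k(-\pa)^j\big)=\pa^i\phi\cdot\pa^j\phi .
\end{equation}
So Lemma \ref{ext} applies. When the added times vanish, $\Psi_0=(\psi,\iota\psi)$, up to the scalar factor if $N=0$. Hence $f$ produces $L$ and the eigenfunctions $l(\psi)$. Both $l(\psi)$ and $\phi$ solve the linear equations in \eqref{con}, and they agree on the $x$-axis. They are therefore equal.
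\end{proof}

\section{\sc\bf Tau Functions}

In this section we write $\tau_f$ as a determinant and derive the identities needed later.

We temporarily allow even $j$ in $\xi=\sum t_{\alpha,j}z_\alpha^j$, and still write $W_t=e^{-\xi}W$ as the graph of $A_t$. Following \cite{SW}, put
\[
T=e^\xi\pi_+e^{-\xi}(1+A)=1+e^\xi\pi_+e^{-\xi}A,\qquad \hat\tau_W=\det T,\qquad \hat F=\ln\hat\tau_W .
\]
Modulo terms of large weight, $T-1$ has finite rank on $\cH_+$. We have
\begin{equation}\label{frame}
e^{-\xi}(1+A)=(1+A_t)e^{-\xi}T,
\end{equation}
which implies $\hat\tau_W(t+t')=\hat\tau_W(t)\hat\tau_{W_t}(t')$. The first order terms in $t'$ show that $\hat F$ satisfies \eqref{first} for all $j$. So $\hat F=F$ when the even times vanish.

Fix $\alpha$. In the next two lemmas, all shifts and derivatives refer to the family $t_{\alpha,j}$, and we omit $\alpha$ from them. Put
\[
K(z,w)=\sum_{c\ge0}(A_tz^c\be_\alpha)_\alpha(z)\,w^{-c-1},\qquad
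\nabla(z)=\sum_{j\ge1}z^{-j-1}\pa_j,
\]
and $[z^{-1}]=(z^{-j}/j)_{j\ge1}$. The following identities are standard in KP theory. We include their proofs to fix the signs.

\begin{lemma}\label{fay}
With $\hat\tau=\hat\tau_W$, we have
\begin{gather}
\frac{\hat\tau(t+[w^{-1}]-[z^{-1}])}{\hat\tau(t)}=1+(w-z)K(z,w),\label{fay1}\\
\nabla(z)\nabla(w)\hat F=\frac{K(z,w)-K(w,z)}{w-z}-K(z,w)K(w,z).\label{fay2}
\end{gather}
\end{lemma}

\begin{proof}
We compute $\hat\tau_{W_t}(t')$, writing $y$ for the variable in $\cH_\alpha$. For $h\in\cH_\alpha\cap\cH_-$ we have $\pi_+\frac{h(y)}{z-y}=\frac{h(z)}{z-y}$. The composite of $A_t$ with the rank one map $h\mapsto\frac{h(z)}{w-y}$ has trace $K(z,w)$.

For $t'=[w^{-1}]-[z^{-1}]$ we have $e^{\xi'}=\frac{1-y/z}{1-y/w}$, and $e^{\xi'}\pi_+e^{-\xi'}h=(w-z)\frac{h(z)}{w-y}$. This gives \eqref{fay1}.

Next take $\xi'=\epsilon_1a_1+\epsilon_2a_2$, with $a_1=(z-y)^{-1}$ and $a_2=(w-y)^{-1}$. The constant term of $\xi'$ has no effect on $T$. The coefficient of $\epsilon_1\epsilon_2$ in $\ln\hat\tau_{W_t}(t')$ is
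\[
\tr\big((\pi_+a_1a_2-a_1\pi_+a_2-a_2\pi_+a_1)A_t\big)-\tr(\pi_+a_1A_t\pi_+a_2A_t).
\]
The operator in the inner parentheses sends $h$ to $\frac1{w-z}\big(\frac{h(z)}{w-y}-\frac{h(w)}{z-y}\big)$. This gives \eqref{fay2}.
\end{proof}

Let $[z^{-1}]_\alpha$ be the shift of $t_{\alpha,j}$ by $z^{-j}/j$ for odd $j$ only. Define $h_a^{(\alpha)}$, for even $a\ge0$, by
\begin{equation}\label{ha}
\sum_ah_a^{(\alpha)}z^{-a}=\frac{\tau_f(t+2[z^{-1}]_\alpha)\,\tau_f(t-2[z^{-1}]_\alpha)}{\tau_f(t)^2}-1 .
\end{equation}
Then $h^{(\alpha)}_0=0$, and each $h_a^{(\alpha)}$ is a polynomial in derivatives of $F$ of order at least two. For the original times,
\[
h_2^{(0)}=4F_{11},\qquad h_4^{(0)}=\tfrac83F_{13}+\tfrac43F_{1111}+8F_{11}^2 .
\]

\begin{lemma}\label{even}
Suppose that all even times vanish. Then $\pa_j\hat F=0$ for even $j$, and for even $a$,
\begin{equation}\label{ee}
\sum_{\substack{i+j=a\\ i,j\ \mathrm{even}}}\pa_i\pa_j\hat F
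=\sum_{\substack{i+j=a\\ i,j\ \mathrm{odd}}}\pa_i\pa_jF-\frac14h_a^{(\alpha)} .
\end{equation}
\end{lemma}

\begin{proof}
The space $W_t$ is isotropic, so $K(z,w)=K(-w,-z)$. By \eqref{first}, $\nabla(z)\hat F=-K(z,z)$. This is even in $z$, which proves the first claim.

By Lemma \ref{fay} with $w=-z$, the series $4z^2\nabla(z)\nabla(-z)\hat F$ equals the right side of \eqref{ha}. Now compare the coefficients of $z^{-a}$.
\end{proof}

We shall test symmetries on solitons. Let $p_1,\dots,p_r$ be distinct numbers with $p_{\mu\nu}:=p_\mu+p_\nu\ne0$ for all $\mu,\nu$. Put
\[
\cC_{\mu\nu}(t)=e^{\xi_0(p_\mu)-\xi_0(-p_\nu)}/p_{\mu\nu}.
\]

\begin{proposition}\label{sol}
Let $\cA$ be a small symmetric $r\times r$ matrix such that
\[
(p_\mu^k+p_\nu^k)\cA_{\mu\nu}=v_\mu\cdot v_\nu,\qquad v_\mu\in\C^N .
\]
There is $f\in G_-$ such that, when the added times vanish,
\[
\hat F=\ln\det(1+\cA\cC(t))+\mathrm{const},\qquad \phi=\sum_\mu v_\mu\psi(t,p_\mu).
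\]
For $N=0$ the first equality holds up to a linear function of $t$.
\end{proposition}

\begin{proof}
Let $W^0$ consist of the functions $h=h_++\sum_\nu c_\nu/(z+p_\nu)$, where $h_+$ is a polynomial and $c_\nu=-\sum_\mu\cA_{\nu\mu}h(p_\mu)$. Equivalently,
\[
c=-(1+\cA\cC(0))^{-1}\cA\,\big(h_+(p_\mu)\big)_\mu .
\]
So $W^0$ is a complement of $\cH_{0,-}$. Summing residues gives
\[
\omega(z^ih,h')=\sum_{\mu,\nu}\big(p_\mu^i-(-p_\nu)^i\big)\cA_{\mu\nu}h(p_\mu)h'(p_\nu).
\]
The cases $i=0$ and $i=k$ show that Lemma \ref{ext} applies, with $l(h)=\sum v_\mu h(p_\mu)$.

When the added times vanish, $\det T$ depends only on the $\cH_0$-block of $A$, whose graph is $W^0$. The value of $e^{\xi_0}\pi_+e^{-\xi_0}(z+p_\nu)^{-1}$ at $z=p_\mu$ is $\cC_{\mu\nu}(0)-\cC_{\mu\nu}(t)$. Hence $\det T=\det(1+\cA\cC(t))/\det(1+\cA\cC(0))$.
\end{proof}

\begin{ex}\label{pair}
Let $N=0$ and $k\ge3$, and let $\varpi$ be a primitive $k$-th root of unity. Take $p_1=p$, $p_2=-\varpi p$, $\cA_{12}=\cA_{21}=\varepsilon$ and $\cA_{11}=\cA_{22}=0$. Up to an affine function of $t$,
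\[
\hat F=\varepsilon(\cC_{12}+\cC_{21})+O(\varepsilon^2).
\]
The derivative $\pa_j$ multiplies $\cC_{12}$ by $(1-\varpi^j)p^j$, and it multiplies $\cC_{21}$ by $(-1)^{j+1}(1-\varpi^j)p^j$.
\end{ex}

\section{\sc\bf Virasoro Action for the Completed Hierarchy}

In this section we compute the Virasoro vector fields on $\ln\tau_f$ for all $k$ and $N$.

Let $\Xi=\frac1k\diag(0_N,n,n-1,\dots,-n)$, so that $\lambda\pa_\lambda J_\alpha=[\Xi,J_\alpha]+J_\alpha/k_\alpha$. This is the relation needed for \cite[Lemma 5.1]{LTW}. It requires the entries of $\Xi$ in the order opposite to the one printed there. For even $\ell\ge0$, the Virasoro vector fields of \cite{TU1,LTW} are
\begin{equation}\label{delta}
\delta_\ell f=-\big(\lambda^\ell(\lambda f_\lambda f^{-1}+f\Xi f^{-1})\big)_-f .
\end{equation}
They are tangent to $G_-$, because $\Xi^tC+C\Xi=0$ and $\tr\Xi=0$.

\begin{lemma}\label{var}
Let $X$ be an operator on $\cH$ that preserves $\cH_+$, such that $\pi_+X$ has finite rank on $\cH_-$. If $W$ is moved infinitesimally by $X$, then
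\[
\delta\hat F=\tr(\pi_+X_tA_t)-\tr(\pi_+XA),\qquad X_t=e^{-\xi}Xe^\xi .
\]
\end{lemma}

\begin{proof}
With $w=1+A$, we have $\delta w=Xw-w\pi_+Xw$. By \eqref{frame},
\[
\delta T=(X+e^\xi\pi_+X_tA_te^{-\xi})T-T(X+\pi_+XA).
\]
Since $T-1$ has finite rank, $\tr(T^{-1}[X,T])=0$. The formula now follows from $\delta\hat F=\tr(T^{-1}\delta T)$.
\end{proof}

For even $a\ge0$, define
\begin{equation}\label{V}
\cV_a^{(\alpha)}[F]=\sum_jjt_{\alpha,j}\,\pa_{\alpha,j+a}F
+\sum_{i+j=a}\Big(\pa_{\alpha,i}\pa_{\alpha,j}F+\frac12\pa_{\alpha,i}F\,\pa_{\alpha,j}F\Big)-\frac18h_a^{(\alpha)},
\end{equation}
where $i$ and $j$ run over the positive odd integers.

\begin{thm}\label{vir}
For all $k=2n+1$, all $N\ge0$ and all even $\ell\ge0$, the function $F=\ln\tau_f$ satisfies
\begin{equation}\label{formula}
\delta_\ell F=\frac1k\cV^{(0)}_{k\ell}[F]+\sum_{\alpha=1}^N\cV^{(\alpha)}_\ell[F]-c_\ell(f),
\end{equation}
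where $c_\ell(f)$ is the value of the preceding terms at $t=0$.
\end{thm}

\begin{proof}
Let $D_\ell=\lambda^\ell(\lambda\pa_\lambda-\Xi)$. By \eqref{delta}, for $h\in\cH_+$,
\[
\delta_\ell(f^{-1})h\equiv-D_\ell(f^{-1}h)\pmod W .
\]
So $W$ is moved by $-D_\ell$.

The vector $z^b\be_\alpha$ is an eigenvector of $\lambda\pa_\lambda-\Xi$, with eigenvalue $(b+\frac12)/k_\alpha-\frac12$. With $d_a=z^{a+1}\pa_z+\frac{a+1}2z^a$, this gives
\[
D_\ell=\bigoplus_\alpha\frac1{k_\alpha}d_{k_\alpha\ell}-\frac{\ell+1}2\lambda^\ell .
\]
The last term preserves $W$. We may therefore apply Lemma \ref{var} with $X=-\bigoplus_\alpha k_\alpha^{-1}d_{k_\alpha\ell}$.

Fix $\alpha$, put $a=k_\alpha\ell$, and use the notation of Lemma \ref{fay}. We have $e^{-\xi}d_ae^\xi=d_a+\sum_jjt_jz^{j+a}$. By \eqref{first}, the contribution of this block to $\tr(\pi_+X_tA_t)$ is
\[
\frac1{k_\alpha}\Big(\sum_jjt_j\pa_{j+a}\hat F-\tr(\pi_+d_aA_t)\Big).
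\]
Integration by parts in the residue gives
\[
\tr(\pi_+d_aA_t)=\tfrac12\res_y\,y^{a+1}\big((\pa_z-\pa_w)K\big)(y,y).
\]
Expanding \eqref{fay1}, we find
\[
K\big(y-\tfrac\epsilon2,y+\tfrac\epsilon2\big)=-\nabla(y)\hat F+\frac\epsilon2\Big(\nabla(y)^2\hat F+(\nabla(y)\hat F)^2\Big)+O(\epsilon^2).
\]
Hence
\[
-\tr(\pi_+d_aA_t)=\frac12\sum_{i+j=a}\big(\pa_i\pa_j\hat F+\pa_i\hat F\,\pa_j\hat F\big),
\]
where $i,j\ge1$ may have either parity. This is the familiar Virasoro operator of the KP hierarchy.

Now set the even times to zero. By Lemma \ref{even}, the products with even indices vanish, and the second derivatives with even indices are given by \eqref{ee}. The contribution of the block becomes $\cV_a^{(\alpha)}[F]/k_\alpha$. Finally, $\tr(\pi_+XA)$ is the value of $\tr(\pi_+X_tA_t)$ at $t=0$.
\end{proof}

\begin{ex}
Let $\ell=2$, and set the added times to zero. Put $\Omega=(\gamma_{\alpha\beta})_{\alpha,\beta\ge1}$. By \eqref{trace}, \eqref{resF} and \eqref{gam}, we have $\Omega_x=\phi\phi^t$ and $\tr\Omega=F_k$. The same relations turn \eqref{formula} into
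\[
\delta_2F=\frac1k\cV^{(0)}_{2k}[F]+\frac12F_{kk}+\frac12\tr\Omega^2-c_2(f).
\]
For $N=1$ we have $\tr\Omega^2=F_k^2$, so only the original times occur. For $N=k=1$, which is the mKdV hierarchy, this reads
\[
\delta_2F=\sum_jjt_jF_{j+2}+F_{11}+F_1^2-c_2(f).
\]
\end{ex}

\begin{ex}
Let $N=0$ and $k=3$, which is the Kaup--Kupershmidt hierarchy. Then $F_3=0$, and up to a constant,
\[
3\,\delta_2F=\sum_jjt_jF_{j+6}+F_1F_5+\frac95F_{15}-\frac1{45}F_{111111}-\frac23F_{11}F_{1111}-\frac43F_{11}^3 .
\]
\end{ex}

\begin{remark}\label{corr}
Let $N=0$, $k\ge3$, $\ell\ge2$ and $a=k\ell$. Up to a constant, the expression in \cite[Theorem 5.3]{LTW} is
\[
\frac1k\sum_jjt_jF_{j+a}+\frac1{2k}\sum_{\substack{i+j=a\\ i,j\ \mathrm{odd}}}(F_{ij}+F_iF_j).
\]
Formula \eqref{formula} exceeds it by $\frac1{2k}$ times the quantity \eqref{ee}. In Example \ref{pair}, that quantity equals
\[
\varepsilon p^a(\cC_{12}+\cC_{21})\sum_{0<i<a,\ i\ \mathrm{even}}|1-\varpi^i|^2+O(\varepsilon^2),
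\]
which is not constant. So the additional term cannot be omitted.

The tau function of \cite{CW} is the square root of ours. The $x$-derivatives of $-h_2^{(0)}/8$ and $-h^{(0)}_4/8$ agree with the correction terms $T_3$ and $T_5$ computed there. The linear action found in \cite{Wu} for $\hat A_{2n}^{(2)}$ belongs to the other end vertex of the Dynkin diagram, which for $n=1$ gives the Sawada--Kotera equation.
\end{remark}

\section{\sc\bf Necessity of the Added Times}

In this section we decide how many added families are needed. For $0\le s\le N$, let $F^{[s]}$ be the restriction of $F$ to $t_{\alpha,j}=0$ for all $\alpha>s$.

\begin{proposition}\label{desc}
Let $s\le N-2$, and let $\ell\ge2$ be even. There are $f,\tilde f\in G_-$ with $F^{[s]}=\tilde F^{[s]}$ such that $\delta_\ell\tilde F^{[s]}-\delta_\ell F^{[s]}$ is not constant.
\end{proposition}

\begin{proof}
By Proposition \ref{sol}, we can choose $f$ with $\phi_{N-1}^2\ne\phi_N^2$. Let $\tilde f=fg$, where
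\[
g=\exp\big(\lambda^{1-\ell}(e_{N-1,N-1}-e_{N,N})\big)\in G_- .
\]
Since $g$ commutes with $V$, we have $\tilde M=Mg$. By \eqref{tau},
\[
\tilde F=F-(\ell-1)(t_{N-1,\ell-1}-t_{N,\ell-1}).
\]
Thus $\tilde F^{[s]}=F^{[s]}$. By \eqref{formula}, on the times that are kept,
\[
\delta_\ell\tilde F-\delta_\ell F=-(\ell-1)(\pa_{N-1,1}F-\pa_{N,1}F)+\mathrm{const}.
\]
By \eqref{resF} and \eqref{gam}, the $x$-derivative of this is $(\ell-1)(\phi_{N-1}^2-\phi_N^2)$.
\end{proof}

A different Virasoro action might still be expressible through $F^{[s]}$. We now exclude this.

The condition $L^*=-L$ expresses each $u_{2i}$ through $u_1,\dots,u_{2i-1}$. Moreover, $\res_\pa L^j-ju_j$ is a differential polynomial in $u_1,\dots,u_{j-1}$. So the equations $\res_\pa L^j=F_{1j}$, for odd $j$, define an operator $L[F]$. Its coefficients are differential polynomials in $F$ that do not depend on $N$.

\begin{definition}
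A series $Z$ in the original times is a \emph{linearized solution} at $f$ if, for some $\dot\phi$, the pair $(L[F+\eta Z],\phi+\eta\dot\phi)$ solves \eqref{ckp}--\eqref{con} modulo $\eta^2$. Here the added times are set to zero.

Let $a>0$ be even. An \emph{$s$-local Virasoro symmetry of degree $a$} is an expression
\begin{equation}\label{Y}
Y=\sum_jjt_jF_{j+a}+P,
\end{equation}
whose restriction to the original times is a linearized solution at every $f\in G_-$. Here $P$ is a polynomial with constant coefficients in the derivatives of $F^{[s]}$ of positive order.
\end{definition}

The first term of \eqref{Y} expresses the Virasoro relation $[\pa_j,Y]=j\pa_{j+a}$. We assume no connection between $Y$ and \eqref{delta}, and we put no locality condition on $\dot\phi$.

\begin{proposition}\label{nogo}
If a $0$-local Virasoro symmetry of degree $a>0$ exists, then $N\le1$ and $2k$ divides $a$.
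\end{proposition}

\begin{proof}
First let $N=0$. We may assume $k\ge3$. By \eqref{trace}, $F_k=0$, so $\pa_1\pa_kY=kF_{1,k+a}$. This must vanish, because the constraint says $\res_\pa L^k=0$. Example \ref{pair} then gives $\varpi^a=1$. Since $a$ is even, $2k\mid a$.

From now on let $N\ge1$. We use two consequences of \eqref{ckp}--\eqref{con}. They also hold for $F+\eta Z$ modulo $\eta^2$ when $Z$ is a linearized solution. The first follows from the second equality in \eqref{bij}:
\begin{equation}\label{E1}
\det\big(b_{ij}[F]\big)_{0\le i,j\le N}=0,\qquad b_{ij}[F]=\res_\pa\big(\pa^iL[F]^k(-\pa)^j\big).
\end{equation}
The second follows from the third flow:
\begin{equation}\label{E2}
F_{133}=\res_\pa[B_3,L^3].
\end{equation}

\smallskip
\emph{Step 1: a linearized solution without explicit times.}
In Proposition \ref{sol}, take generic $p_\mu$ and replace $v_\mu$ by $\sqrt\varepsilon\,v_\mu$. Put $G_{\mu\nu}=v_\mu\cdot v_\nu$ and $\chi_\mu=e^{\xi_0(p_\mu)}$. Up to a constant,
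\[
F=\tr(\cA\cC)-\tfrac12\tr(\cA\cC)^2+\cdots=\varepsilon F^G+O(\varepsilon^2),
\qquad
F^G=\sum_{\mu,\nu}\frac{G_{\mu\nu}\chi_\mu\chi_\nu}{p_{\mu\nu}(p_\mu^k+p_\nu^k)} .
\]
Let $\Theta=\sum_\mu p_\mu^{a+1}\pa/\pa p_\mu$, with the $v_\mu$ held fixed. Then $\Theta F$ is a linearized solution, being a derivative of a family of solutions. The part of $\Theta F$ that comes from differentiating the $\chi_\mu$ is exactly $\sum_jjt_jF_{j+a}$. So $Z=Y-\Theta F$ is a linearized solution, and each of its coefficients in $\varepsilon$ is a polynomial in the $\chi_\mu$ with constant coefficients.

The linear part of $P$ multiplies $\chi_1\cdots\chi_r$ by a polynomial $\sigma(p_1,\dots,p_r)$ in the odd power sums of the $p_\mu$. Put
\[
\theta(p,q)=\frac{p^{a+1}+q^{a+1}}{p+q},\qquad
\kappa(p,q)=k\,\frac{p^{a+k}+q^{a+k}}{p^k+q^k},
\]
and $\rho(p,q)=\sigma(p,q)+\theta(p,q)+\kappa(p,q)$. We write $\theta_{\mu\nu}=\theta(p_\mu,p_\nu)$, and similarly for $\kappa$ and $\rho$. Then
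\[
Z=\mathrm{const}+\varepsilon F^{\rho\circ G}+O(\varepsilon^2),\qquad(\rho\circ G)_{\mu\nu}=\rho_{\mu\nu}G_{\mu\nu}.
\]

\smallskip
\emph{Step 2: the first order.}
Take $r=N+1$ and $U=(p_\mu^i\chi_\mu)_{0\le i\le N,\,1\le\mu\le r}$, which is invertible. Any symmetric $r\times r$ matrix $G'$ is a Gram matrix of vectors in $\C^r$. Apply Proposition \ref{sol} and \eqref{bij} with $r$ eigenfunctions. Since $\psi(t,p_\mu)=\chi_\mu+O(\varepsilon)$, the linear part of $(b_{ij})$ sends $F^{G'}$ to $UG'U^t$. The coefficient of $\varepsilon^{N+1}$ in \eqref{E1} therefore gives
\[
\det(G+\eta\,\rho\circ G)\equiv0\pmod{\eta^2}.
\]
This holds for every symmetric $G$ of rank at most $N$, since each is a Gram matrix of vectors in $\C^N$.

Take $G$ of rank $N$ with all row sums zero. Its adjugate is a nonzero multiple of the matrix of ones. Hence
\[
0=\sum_{\mu,\nu}\rho_{\mu\nu}G_{\mu\nu}=\sum_{\mu<\nu}(2\rho_{\mu\nu}-\rho_{\mu\mu}-\rho_{\nu\nu})G_{\mu\nu}.
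\]
The entries $G_{\mu\nu}$ with $\mu<\nu$ range over a dense set. Therefore
\begin{equation}\label{rho}
\rho(p,q)=g(p)+g(q),\qquad g(p)=\tfrac12\rho(p,p).
\end{equation}
As $\kappa(p,p)=kp^a$ and $\theta$ is a polynomial, $g$ is a polynomial. By \eqref{rho}, so is $\kappa$. Thus $p^k+q^k$ divides $p^{a+k}+q^{a+k}$, which forces $k\mid a$, and so $2k\mid a$.

\smallskip
\emph{Step 3: the second order.}
Suppose that $N\ge2$. Take $r=4$, with $v_1=v_2$ and $v_3=v_4$ two orthonormal vectors. Subtract from $Z$ the derivative of $F$ along $\dot v_\mu=g(p_\mu)v_\mu$. By \eqref{rho}, the result is a linearized solution of the form $\mathrm{const}+\varepsilon^2Z_2+O(\varepsilon^3)$. So the linear part of \eqref{E2} annihilates $Z_2$.

The right side of \eqref{E2} is a polynomial in the $x$-derivatives of the $F_{1j}$, and it is homogeneous of weight $7$ when $\pa_j$ has weight $j$. Hence the linear part of \eqref{E2} multiplies $\chi_1\chi_2\chi_3\chi_4$ by
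\[
s_1s_3^2-c_1s_1^7-c_2s_1^4s_3-c_3s_1^2s_5,\qquad s_j=\sum_{\mu=1}^4p_\mu^j,
\]
for some constants $c_i$. This factor is nonzero for generic $p_\mu$, because $s_1,s_3,s_5$ are algebraically independent. Distinct monomials in the $\chi_\mu$ are linearly independent. So the coefficient of $\chi_1\chi_2\chi_3\chi_4$ in $Z_2$ vanishes.

In $F$, the coefficient of this monomial is
\[
-2\cA_{12}\cA_{34}\Big(\frac1{p_{23}p_{14}}+\frac1{p_{13}p_{24}}\Big).
\]
Put $H=\sigma(p_1,p_2,p_3,p_4)+\kappa_{12}+\kappa_{34}-\sum_\mu g(p_\mu)$. The vanishing of the coefficient in $Z_2$ becomes
\[
\frac{H+\theta_{23}+\theta_{14}}{p_{23}p_{14}}+\frac{H+\theta_{13}+\theta_{24}}{p_{13}p_{24}}=\frac{Q}{p_{12}p_{34}},
\]
where $Q$ is a polynomial that comes from the quadratic part of $P$.

Multiply by $p_{23}$ and set $p_3=-p_2$. This gives $H+\theta_{23}+\theta_{14}=0$. Since $\sigma$ depends only on odd power sums, $\sigma(p_1,p_2,-p_2,p_4)=\sigma(p_1,p_4)$. Using \eqref{rho} for the pair $(p_1,p_4)$, we obtain
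\[
\kappa(p_1,p_4)=\kappa(p_1,p_2)+\kappa(-p_2,p_4)+\theta(p_2,-p_2)-g(p_2)-g(-p_2).
\]
Fixing $p_2$, we see that $\kappa(p,q)$ is a function of $p$ plus a function of $q$. Hence
\[
\kappa(p,p)+\kappa(0,0)=\kappa(p,0)+\kappa(0,p).
\]
For $a>0$ this says $kp^a=2kp^a$, a contradiction.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $k=2n+1$ and $0\le s\le N$, and let $\ell\ge2$ be even. The following statements are equivalent.
\begin{itemize}
\item[\rm(1).] $s\ge N-1$.
\item[\rm(2).] Up to an additive constant, $\delta_\ell F^{[s]}$ is obtained from $F^{[s]}$ by a polynomial partial differential operator that does not depend on $f$.
\item[\rm(3).] $\delta_\ell F^{[s]}$ is determined by $F^{[s]}$.
\item[\rm(4).] There is an $s$-local Virasoro symmetry of some positive degree.
\end{itemize}
When they hold, the degrees that occur in {\rm(4)} are exactly the positive multiples of $2k$.
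\end{thm}

\begin{proof}
For $s=N$, statement (2) is Theorem \ref{vir}. For $s=N-1$, set $t_{N,j}=0$ in \eqref{formula}. By \eqref{trace}, each $\pa_{N,j}$ may be replaced by $-\pa_{0,kj}-\sum_{\alpha=1}^{N-1}\pa_{\alpha,j}$. So (1) implies (2).

Since $\delta_\ell$ is tangent to $G_-$, the restriction of $k\,\delta_\ell F$ to the original times is a linearized solution. Up to a constant it has the form \eqref{Y} with $a=k\ell$. So (1) implies (4), and every positive multiple of $2k$ occurs.

The constant in (2) is fixed by $\delta_\ell F(0)=0$, so (2) implies (3). By Proposition \ref{desc}, (3) implies (1).

Finally, let $Y$ be an $s$-local Virasoro symmetry of degree $a>0$. Restrict to elements $f=\diag(I_s,f')$. For these, $\phi_1=\dots=\phi_s=0$, and $F$ does not depend on the first $s$ added families. So $P$ reduces to a polynomial in the derivatives in the original times. Moreover, $\dot\phi_1,\dots,\dot\phi_s$ drop out of the linearized formula for $(L^k)_{<0}$. Thus $Y$ gives a $0$-local Virasoro symmetry of degree $a$ for the hierarchy with $N-s$ eigenfunctions. By Proposition \ref{nogo}, $N-s\le1$ and $2k\mid a$.
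\end{proof}

\section{\sc\bf Conclusions and Discussions}

Theorem \ref{vir} gives the Virasoro vector fields on $\ln\tau_f$ for the matrix constrained CKP hierarchy of any odd order and with any number of eigenfunctions. By Theorem \ref{onto}, it applies to every formal solution. Theorem \ref{main} shows that the original times suffice only for $N\le1$. For the hierarchy of \cite{LTW} with $m\ge1$, exactly $2m-1$ of the added families are required.

For the vector fields \eqref{delta}, Proposition \ref{desc} rules out every kind of formula in fewer families. For arbitrary Virasoro symmetries, Proposition \ref{nogo} rules out polynomial formulas, and we have not considered rational ones. The constraints of even order studied in \cite{CCW} involve a skew-symmetric pairing of the eigenfunctions, and they are not covered by our proofs.

\end{document}
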